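\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{e}}
\numberwithin{equation}{section}

\begin{document}
\title[Eigenvalue comparison via the Bochner formula]{\bf A short proof of the eigenvalue comparison on Bakry-Emery manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{A lower bound for the first eigenvalue via the Bochner formula}

Recall that a smooth function $f$ on a Riemannian manifold $(M,g)$ determines the drift Laplacian $\Delta_f=\Delta-\langle\nabla f,\nabla(\cdot)\rangle$ and the Bakry-Emery Ricci tensor ${\rm Rc}_f={\rm Rc}+\nabla^2f$. Suppose that
\begin{equation}\label{BE}
{\rm Rc}_{ij}+f_{ij}\ge a\,g_{ij}
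\end{equation}
for some $a\in\mathbb R$. The main theorem of Andrews and Ni \cite{AN} then gives the sharp lower bound for the first nonzero eigenvalue of $\Delta_f$ in terms of $a$ and the diameter. In this paper we prove it by one application of the Bochner formula at a maximum point.

The bound extends those of Payne-Weinberger \cite{PW}, Li-Yau \cite{LY} and Zhong-Yang \cite{ZY}, and it was obtained earlier by Bakry and Qian \cite{BQ}. Their proof, like Kr\"oger's \cite{K}, estimates $|\nabla u|$ by a function of the eigenfunction $u$. Since $\max u$ may differ from $-\min u$, it has to study a whole family of asymmetric models (see \cite{LW} for a recent account). The modulus of continuity method \cite{AC1,AC2,AN}, an analytic relative of the coupling method \cite{CW}, avoids asymmetry by estimating $u(y)-u(x)$ by a function of $d(x,y)$. The shortest proofs we know are its elliptic versions, due to Ni \cite{N} and Zhang-Wang \cite{ZW}. These have to differentiate the distance function twice.

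We take the gradient estimate from \cite{LY,K}. From \cite{AC1,AC2} we take the difference $u(y)-u(x)$ and the device of moving $x$ and $y$ in opposite directions. The step which appears to be new is to compare this difference with $|\nabla u(x)|+|\nabla u(y)|$ instead of $d(x,y)$. Then neither the asymmetric models nor the derivatives of the distance occur.

The statement involves the operator $\mathcal L_a=\frac{d^2}{ds^2}-as\frac{d}{ds}$ on $[-\frac D2,\frac D2]$, which is symmetric for the weight $\E^{-as^2/2}$. We write $\bar\lambda_{a,D}>0$ for its first nonzero Neumann eigenvalue. A smooth boundary is called convex if ${\rm II}(\xi,\xi)=\langle\nabla_\xi\nu,\xi\rangle\ge0$ for all tangent vectors $\xi$, where $\nu$ is the outward unit normal.

\begin{theorem}\label{main}
Let $\Omega$ be a compact connected Riemannian manifold of intrinsic diameter $D$, whose boundary is empty or convex, and suppose that \eqref{BE} holds. Then the first nonzero Neumann eigenvalue $\widetilde\lambda_1$ of $\Delta_f$ satisfies $\widetilde\lambda_1\ge\bar\lambda_{a,D}$.
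\end{theorem}

This contains Theorem 1.1 of \cite{AN}, where $\Omega$ is a closed manifold or a bounded strictly convex smooth domain in a complete manifold. In the second case we pass to the closure.

\begin{proof}
Write $\lambda=\widetilde\lambda_1$, and let $u$ be a corresponding eigenfunction. On $\Omega\times\Omega$ define
$$
h(x,y)=\frac{u(y)-u(x)}2,\qquad P(x,y)=\frac{|\nabla u(x)|+|\nabla u(y)|}2 .
$$
The range of $h$ is a symmetric interval, whatever the range of $u$ may be.

\begin{proposition}\label{touch}
Let $G$ be a smooth positive function on the range of $h$. Suppose that $P\le G(h)$ on $\Omega\times\Omega$, with equality at $(x_0,y_0)$. Then at $t=h(x_0,y_0)$,
\begin{equation}\label{key}
GG''\ge a-\lambda\left(1-\frac{tG'}{G}\right).
\end{equation}
\end{proposition}

To see this, put $Z=P-G(h)$. If $\nabla u(x_0)$ were zero, then $Z(\cdot,y_0)\le Z(x_0,y_0)$ would give $|\nabla u|\le\max|G'|\,|u-u(x_0)|$ on $\Omega$, and Gronwall's inequality along paths from $x_0$ would make $u$ constant. So $\nabla u(x_0)\neq0$, and likewise $\nabla u(y_0)\ne0$. The Bochner formula
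$$
\tfrac12\Delta_f|\nabla u|^2=|\nabla^2u|^2+\langle\nabla u,\nabla\Delta_fu\rangle+{\rm Rc}_f(\nabla u,\nabla u),
$$
with \eqref{BE} and $\big|\nabla|\nabla u|\big|\le|\nabla^2u|$, gives $\Delta_f|\nabla u|\ge(a-\lambda)|\nabla u|$ at both points.

Let $e=\nabla u/|\nabla u|$ and $E=(-e(x_0),e(y_0))$. Let $E_j$ run through the vectors $(\xi,0)$ and $(0,\eta)$, where $\xi$ and $\eta$ run through any orthonormal bases of $e(x_0)^\perp$ and $e(y_0)^\perp$. At $(x_0,y_0)$ consider
$$
\mathcal D=\nabla^2_{EE}+\sum_j\nabla^2_{E_jE_j}-\nabla_{(\nabla f(x_0),\nabla f(y_0))}.
$$
This operator sends a sum $\phi(x)+\psi(y)$ to $\Delta_f\phi(x_0)+\Delta_f\psi(y_0)$. Therefore
$$
\mathcal DP\ge(a-\lambda)P,\qquad \mathcal Dh=-\lambda h,\qquad \nabla_Eh=P,\qquad \nabla_{E_j}h=0 .
$$
Since $Z$ has a maximum at $(x_0,y_0)$, and $P=G$ there, the chain rule gives
$$
0\ge\mathcal DZ\ge(a-\lambda)G+\lambda tG'-G^2G'',
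$$
which is \eqref{key}.

The inequality $\mathcal DZ\le0$ also holds if $x_0$ or $y_0$ lies on $\partial\Omega$, for the usual reason. At such a point $\partial_\nu u=0$ and $\partial_\nu|\nabla u|=-{\rm II}(e,e)|\nabla u|\le0$. So the outward derivative of $Z$ is nonpositive, and maximality forces $\nabla Z=0$. Then $\nabla^2_{VV}Z\le0$ whenever neither component of $V$ points out of $\Omega$. This applies to $E$, since $e$ is tangent to the boundary, and to one of $\pm E_j$ for each $j$. The proposition is proved.

\medskip
Next we choose $G$. Let $v$ be the first Dirichlet eigenfunction of $\mathcal L_a$, positive on $(-\frac D2,\frac D2)$, and write its eigenvalue as $\mu-a>0$. This eigenvalue is simple, so $v$ is even. As $(\E^{-as^2/2}v')'<0$, we have $sv'(s)\le0$. Put $w(s)=\int_0^sv$. The function $\mathcal L_aw+\mu w$ vanishes at $0$, and its derivative is $\mathcal L_av+(\mu-a)v=0$. Thus $w$ is a nonconstant Neumann eigenfunction with eigenvalue $\mu$, and so $\mu\ge\bar\lambda_{a,D}>0$.

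Define $F>0$ on $(-w(\frac D2),w(\frac D2))$ by $F(w(s))=v(s)$. At $t=w(s)$ we have
$$
F'(t)=\frac{v'}{v}=as-\mu\frac wv,\qquad
R:=1-\frac{tF'}{F}=1-\frac{wv'}{v^2}=\left(\frac wv\right)'\ge1 .
$$
Differentiating the first identity in $s$, and using $\mu R\ge\mu>a$, we get
\begin{equation}\label{model}
FF''=a-\mu R<0 .
\end{equation}

Fix $\theta\in(0,1)$, scale $u$ so that $\max h=w(\theta D/2)$, and let
$$
\kappa=\max_{\Omega\times\Omega}\frac{P}{F(h)} .
$$
Let $\gamma:[-1,1]\to\Omega$ be a path of constant speed and length $\ell$ from a minimum point of $u$ to a maximum point. The function $w^{-1}\big(h(\gamma(-s),\gamma(s))\big)$ goes from $0$ to $\theta D/2$ on $[0,1]$, and its derivative is at most $\frac\ell2\,P/F(h)\le\kappa\ell/2$. The infimum of these lengths $\ell$ is at most $D$, so $\kappa\ge\theta$.

Now Proposition \ref{touch} with $G=\kappa F$, followed by \eqref{model}, gives at the maximum point
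$$
a-\lambda R\le\kappa^2FF''\le\theta^2(a-\mu R).
$$
Since $R\ge1$, this implies $\lambda\ge\theta^2\mu-(1-\theta^2)|a|$. Letting $\theta\to1$ we obtain $\lambda\ge\mu\ge\bar\lambda_{a,D}$.
\end{proof}

\begin{remark}
The proofs in \cite{N,ZW} already dispense with the heat equation used in \cite{AN}. They still rely on four steps involving the distance function:
\begin{itemize}
\item[(i)] the second variation of length in a parallel frame along a minimizing geodesic;
\item[(ii)] a support function argument at the cut locus;
\item[(iii)] a treatment of the diagonal $x=y$, by a shift of the model in \cite{N} and by a separate third order computation in \cite{ZW};
\item[(iv)] the transversality of minimizing geodesics to a strictly convex boundary.
\end{itemize}
None of these is needed above. The function $Z$ is smooth at its maximum, the bases at $x_0$ and $y_0$ are unrelated, and $x_0=y_0$ is allowed. No geodesic is used, and the diameter enters only as a bound on the length of a path.
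\end{remark}

\section{A sharp two-point gradient estimate}

In this section we write out the case $a=0$, where the model is explicit and one sees directly why asymmetry does no harm.

\begin{proposition}\label{ZYgrad}
Let $\Omega$ be as in Theorem \ref{main} with $a=0$, and let $u$ be a Neumann eigenfunction with eigenvalue $\lambda=\widetilde\lambda_1$. Then for all $x,y\in\Omega$,
$$
\big(|\nabla u(x)|+|\nabla u(y)|\big)^2+\lambda\big(u(y)-u(x)\big)^2\le\lambda(\max u-\min u)^2 .
$$
\end{proposition}

\begin{proof}
For $m>\max h$ let $\kappa=\max P/\sqrt{m^2-h^2}$. With $G(t)=\kappa\sqrt{m^2-t^2}$, inequality \eqref{key} reads $\kappa^2\le\lambda$. Hence $P^2+\lambda h^2\le\lambda m^2$, and we let $m\to\max h$.
\end{proof}

Equality holds for $u=\sin s$ on the unit circle when $x=-y$. Integrating along the path $\gamma$ above gives $\pi\le\sqrt\lambda\,D$, which is the Zhong-Yang bound. The one-point estimate $|\nabla u|^2+\lambda u^2\le\lambda\max u^2$ of Li and Yau gives this constant only when $\max u=-\min u$. For $h$ that symmetry is automatic.

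\section{A lower bound linear in $a$}

Finally we recover the explicit bound which is stated for $a>0$ in Proposition 3.1 of \cite{AN}, using the same substitution as there.

\begin{corollary}
In the setting of Theorem \ref{main}, $\widetilde\lambda_1\ge\frac{\pi^2}{D^2}+\frac a2$ for every $a\in\mathbb R$.
\end{corollary}

\begin{proof}
The function $z=\E^{-as^2/4}v$ vanishes at $\pm\frac D2$ and satisfies
$$
-z''+\left(\frac{a^2s^2}4+\frac a2\right)z=\mu z .
$$
Multiplying by $z$, integrating, and using $\int(z')^2\ge\frac{\pi^2}{D^2}\int z^2$, we find $\mu\ge\frac{\pi^2}{D^2}+\frac a2$. The proof of Theorem \ref{main} showed that $\widetilde\lambda_1\ge\mu$.
\end{proof}

\end{document}
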